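\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsfonts}
\newcommand{\RR}{\mathbb{R}}
\renewcommand{\div}{\operatorname{div}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{\bf Remark\/}

\begin{document}

\title{On the $L^q$ estimates for periodic elliptic operators with local defects: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the equation $-\div(a\nabla u)=\div f$ in $\RR^d$, for a coefficient $a$ that is periodic up to a local
defect. Blanc, Le Bris and Lions proved that it has a unique solution with gradient in $L^q$ whenever $f\in L^q$,
$1<q<+\infty$, and deduced the existence of correctors. We give a short direct proof of their theorem. It starts,
as theirs does, from the periodic estimate of Avellaneda and Lin and from interior regularity, but one resolvent
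identity replaces the continuation method, the concentration-compactness argument and the bootstrap on the
exponent. The companion result for $-a_{ij}\partial_{ij}u=f$ also receives a short proof, in every dimension
$d\geq 2$. Neither proof requires any integrability of the defect, which is only assumed to be continuous and to
tend to zero at infinity.
\end{abstract}

\bigskip

\noindent{\bf Keywords:} Periodic homogenization; local defects; $L^q$ estimates; resolvent identity.

\medskip

\noindent{\bf AMS subject classification:} 35B27, 35B45, 35J15

\tableofcontents

\section{Introduction}

\paragraph{Motivation.} Consider a periodic medium with a defect, described by a coefficient
$a=a^{per}+\tilde a$. To approximate the solution of $-\div(a(x/\varepsilon)\nabla u^\varepsilon)=f$ accurately near
the defect, one needs, for each $p\in\RR^d$, a strictly sublinear solution of
\begin{equation}
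\label{eq:corrector}
-\div\left(a\,(p+\nabla w_p)\right)=0\quad\text{in }\RR^d.
\end{equation}
Blanc, Le Bris and Lions constructed this corrector in \cite{BLL12} for $\tilde a\in L^2$, and in \cite{BLL15} for
$\tilde a\in L^r$ by means of Green functions. The resulting rates of convergence are given in \cite{BJL}. In
\cite{BLL18} they derived the existence of $w_p$ from a stronger theorem: for every $1<q<+\infty$, the equation
\begin{equation}
\label{eq:div}
-\div(a\nabla u)=\div f\quad\text{in }\RR^d
\end{equation}
is well posed, with $\|\nabla u\|_{L^q}\leq C\|f\|_{L^q}$. They also proved the analogous theorem for
\begin{equation}
\label{eq:nondiv}
-a_{ij}\partial_{ij}u=f\quad\text{in }\RR^d.
\end{equation}

When $\tilde a=0$, both results are due to Avellaneda and Lin \cite{AL91}. The problem is to pass from $a^{per}$ to
$a$, although the perturbation is neither small nor of lower order. In \cite{BLL18} this is done by continuation
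along $a^{per}+t\tilde a$. The constants are kept bounded by two nested contradiction arguments of
concentration-compactness type. These end on a uniqueness statement, which is proved by lowering the Lebesgue
exponent step by step, using $\tilde a\in L^r$. Continuation is also the method of the later works
\cite{BLL19,HM} on advection-diffusion. For symmetric scalar operators in divergence form there is another route,
through the stability theorems for Riesz transforms of Coulhon and Dungey \cite{CD} and of Jiang and Lin \cite{JL},
which rest on heat kernel estimates.

Our aim is to show that the passage from $a^{per}$ to $a$ takes only a few lines. We write $a=b+c$, with $b$
uniformly close to $a^{per}$ and $c$ compactly supported. If $T_a$ denotes the map $f\mapsto\nabla u$ defined by
\eqref{eq:div} on $L^2$, then
\begin{equation}
\label{eq:key}
T_a=T_b+T_b\,\bigl(c+c\,T_a\,c\bigr)\,T_b.
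\end{equation}
The operator $T_b$ is bounded on $L^q$ by a geometric series. On the right-hand side, $T_a$ only occurs between two
compactly supported factors. For $q\geq2$ it is therefore controlled by the energy estimate and interior
regularity, and duality gives the remaining exponents. For \eqref{eq:nondiv} there is no energy estimate, and we use
the same splitting together with one Dirichlet problem in a ball.

Each of these devices is classical. The geometric series is the argument of Meyers \cite{Meyers}. Splitting a
perturbation into a small part and a localized part is usual for asymptotically constant coefficients, see
\cite{NW}. Formula \eqref{eq:key} is the iterated resolvent identity of scattering theory. Two further ideas come
from exterior problems: applying the $L^2$ theory to compactly supported $L^q$ data (see for instance \cite{AGG}),
and gluing a whole-space solution to a solution in a bounded domain so as to obtain an injective Fredholm equation
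(the method of Lax and Phillips, see \cite{Phillips}). Our contribution is the observation that they suffice to
prove the two theorems of \cite{BLL18}.

\paragraph{Mathematical setting.} Throughout, $d\geq2$ and $a=a^{per}+\tilde a$ is a field of real $d\times d$
matrices, not necessarily symmetric. We call a matrix field $e$ \emph{elliptic} if it is bounded and if
$e(x)\xi\cdot\xi\geq\mu|\xi|^2$ for some $\mu>0$ and all $x,\xi$. We assume that
\begin{equation}
\label{eq:hyp}
\left\{
\begin{array}{l}
a\text{ and }a^{per}\text{ are elliptic},\\
a^{per}\text{ is periodic and H\"older continuous},\\
\tilde a\text{ is continuous, and }\tilde a(x)\to0\text{ as }|x|\to+\infty.
\end{array}
\right.
\end{equation}
In \cite{BLL18}, the last line is replaced by the stronger condition
\begin{equation}
\label{eq:hypBLL}
\tilde a\in C^{0,\alpha}_{\rm unif}(\RR^d)\cap L^r(\RR^d)\quad\text{for some }\alpha>0,\ 1\leq r<+\infty.
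\end{equation}
Indeed, a uniformly continuous function that does not tend to zero stays away from zero on infinitely many disjoint
balls of equal radius, so it is not in $L^r$.

We use the same notation for spaces of scalar, vector and matrix fields, and write $\|\cdot\|_q$ for the norm of
$L^q=L^q(\RR^d)$. Matrices carry the Euclidean norm associated with $A:B=A_{ij}B_{ij}$. The exponent conjugate to
$q$ is $q'$, and $B_R=B_R(0)$.

For $k=1,2$ and $1<q<+\infty$, we denote by $\dot W^{k,q}$ the space of $u\in L^1_{loc}(\RR^d)$ such that
$D^ku\in L^q$, modulo polynomials of degree less than $k$, with norm $\|D^ku\|_q$. It is a Banach space, its
elements belong to $W^{k,q}_{loc}$, and $C_c^\infty(\RR^d)$ is dense in it. These are standard consequences of the
Poincar\'e inequality. For the density, one subtracts the polynomial which that inequality provides on
$B_{2\rho}\setminus B_\rho$, cuts off across this annulus with $\rho$ large, and mollifies.

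Both proofs use the following splitting. Given $\delta>0$, choose $R$ such that $|\tilde a|\leq\delta$ outside
$B_{R/2}$. Let $\chi:\RR^d\to[0,1]$ be continuous, supported in $B_R$ and equal to $1$ on $B_{R/2}$. Set
$b=\chi a^{per}+(1-\chi)a$ and $c=\chi\tilde a$. Then $b$ is continuous and elliptic, and
\begin{equation}
\label{eq:split}
a=b+c,\qquad\|b-a^{per}\|_\infty\leq\delta,\qquad c=0\text{ outside }B_R.
\end{equation}

\paragraph{Plan.} Section~\ref{sec:div} treats equation \eqref{eq:div} and contains the main result,
Proposition~\ref{prop:div}. Section~\ref{sec:nondiv} treats equation \eqref{eq:nondiv}. In each case we state the
known results that we use. They are the periodic estimate of \cite{AL91} and textbook facts about equations in a
ball, and no result on defects is among them. Section~\ref{sec:hom} draws the consequences for the corrector and
for the invariant measure.

\section{The estimate in divergence form}
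\label{sec:div}

The following statement contains \cite[Proposition 2.1]{BLL18}.

\begin{proposition}
\label{prop:div}
Let $a$ satisfy \eqref{eq:hyp} and let $1<q<+\infty$. For each $f\in L^q$, equation \eqref{eq:div} has a solution
$u\in L^1_{loc}(\RR^d)$ with $\nabla u\in L^q$, and any two such solutions differ by a constant. Moreover,
\begin{equation}
\label{eq:est-div}
\|\nabla u\|_q\leq C_q\|f\|_q,
\end{equation}
where $C_q$ depends only on $q$, $d$ and $a$.
\end{proposition}

If $e$ is elliptic and $f\in L^2$, the Lax--Milgram lemma gives a unique $u\in\dot W^{1,2}$ such that
$-\div(e\nabla u)=\div f$. We set $T_ef=\nabla u$, so that $\|T_ef\|_2\leq\mu^{-1}\|f\|_2$. We say that an operator
$T$ on $L^2$ is \emph{bounded on $L^q$} if $\|Tf\|_q\leq C\|f\|_q$ for all $f\in L^2\cap L^q$. This property is
preserved by sums and products. We need two known results, both of which are also used in \cite{BLL18}.

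\begin{description}
\item[(D1)] \emph{The periodic estimate} \cite[Theorem A]{AL91}. If $a^{per}$ is elliptic, periodic and H\"older
continuous, then $T_{a^{per}}$ is bounded on $L^q$ for $1<q<+\infty$. We call its norm $M_q$.
\item[(D2)] \emph{Interior regularity} \cite[Theorem 7.2]{GM}. Let $a$ be elliptic and continuous on $\RR^d$, and
let $2\leq q<+\infty$. If $u\in H^1(B_{2R})$ solves $-\div(a\nabla u)=\div g$ in $B_{2R}$, with $g\in L^q(B_{2R})$,
then
\[
\|\nabla u\|_{L^q(B_R)}\leq C\left(\|\nabla u\|_{L^2(B_{2R})}+\|g\|_{L^q(B_{2R})}\right),
\]
with $C$ independent of $u$ and $g$.
\end{description}

\noindent{\bf Proof of Proposition~\ref{prop:div}.} If $e$ and $e'$ are elliptic, the equation
$-\div(e'\nabla u)=\div f$ can be written $-\div(e\nabla u)=\div\left(f+(e'-e)\nabla u\right)$. Hence, as operators
on $L^2$,
\begin{equation}
\label{eq:resolvent}
T_{e'}=T_e+T_e\,(e'-e)\,T_{e'}.
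\end{equation}

\noindent{\bf Step 1: $T_a$ is bounded on $L^q$ for $q\geq2$.} Take the splitting \eqref{eq:split} with
$\delta\max(M_2,M_q)\leq1/2$. By \eqref{eq:resolvent} with $(e,e')=(a^{per},b)$,
\[
T_bf=\sum_{n\geq0}\left[T_{a^{per}}\,(b-a^{per})\right]^nT_{a^{per}}f.
\]
For $f\in L^2\cap L^q$ the series converges in both spaces. Thus $T_b$ is bounded on $L^q$, with norm at most
$2M_q$.

The operator $c\,T_a\,c$ is also bounded on $L^q$. Indeed, $c$ vanishes outside $B_R$, so (D2), the $L^2$ bound on
$T_a$ and the H\"older inequality in $B_R$ give
\begin{equation}
\label{eq:local}
\|c\,T_a(cf)\|_q\leq\|c\|_\infty\|T_a(cf)\|_{L^q(B_R)}\leq C\left(\|cf\|_2+\|cf\|_q\right)\leq N\|f\|_q
\end{equation}
for some constant $N$.

Finally, \eqref{eq:resolvent} with $(e,e')=(b,a)$ and with $(e,e')=(a,b)$ gives
\[
T_a=T_b+T_b\,c\,T_a\qquad\text{and}\qquad T_a=T_b+T_a\,c\,T_b.
\]
Substituting the second identity into the right-hand side of the first yields \eqref{eq:key}. Every factor on the
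right-hand side of \eqref{eq:key} is bounded on $L^q$, hence so is $T_a$.

\medskip

\noindent{\bf Step 2: duality.} Let now $1<q<+\infty$. Suppose that $u\in\dot W^{1,q}$ solves \eqref{eq:div} with
$f\in L^q$, and that $v\in\dot W^{1,q'}$ solves $-\div(a^T\nabla v)=\div g$ with $g\in L^{q'}$. By density of
$C_c^\infty$, each equation can be tested with the solution of the other, so
\begin{equation}
\label{eq:duality}
\int_{\RR^d}g\cdot\nabla u=-\int_{\RR^d}a\nabla u\cdot\nabla v=\int_{\RR^d}f\cdot\nabla v.
\end{equation}
For $q=2$ this says that $T_a$ is the adjoint of $T_{a^T}$. Since Step 1 also applies to $a^T$, the operator $T_a$
is bounded on $L^q$ for all $1<q<+\infty$. As $L^2\cap L^q$ is dense in $L^q$ and $\dot W^{1,q}$ is complete, we
obtain for every $f\in L^q$ a solution satisfying \eqref{eq:est-div}.

The same holds for $a^T$ and $q'$, so $g\in L^{q'}$ may be chosen arbitrarily in \eqref{eq:duality}. Therefore
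$f=0$ implies $\nabla u=0$, which is uniqueness.\hfill$\diamondsuit$

\begin{remark}
Formula \eqref{eq:key} provides a value for the constant. For $q\geq2$, one may take
\[
C_q=2M_q+4M_q^2\left(\|\tilde a\|_\infty+N\right),
\]
where $N$ is the constant of the local estimate \eqref{eq:local}.
\end{remark}

\begin{remark}
Both (D1) and (D2) hold for systems satisfying the Legendre condition, and the proof applies to them without
change. We thus also recover the extension to systems noted in \cite{BLL18}.
\end{remark}

\section{The estimate in non-divergence form}
\label{sec:nondiv}

We turn to \eqref{eq:nondiv} and write $L_eu=-e:D^2u$. Only the symmetric part of $e$ matters, so in this section
we take $a^{per}$ and $\tilde a$ symmetric. The following statement contains \cite[Proposition 3.1]{BLL18}.

\begin{proposition}
\label{prop:nondiv}
Let $a$ satisfy \eqref{eq:hyp} and let $1<q<+\infty$. For each $f\in L^q$, equation \eqref{eq:nondiv} has a
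solution $u\in L^1_{loc}(\RR^d)$ with $D^2u\in L^q$, and any two such solutions differ by an affine function.
Moreover,
\begin{equation}
\label{eq:est-nondiv}
\|D^2u\|_q\leq C_q\|f\|_q,
\end{equation}
where $C_q$ depends only on $q$, $d$ and $a$.
\end{proposition}

\subsection{The periodic operator and the local theory}

We use the following known results. In the last two, $e$ is symmetric, elliptic and continuous on $\RR^d$, and
$1<q<+\infty$.

\begin{description}
\item[(N1)] \emph{The periodic estimate} \cite[Theorem B]{AL91}. If $a^{per}$ is elliptic, periodic and H\"older
continuous, then $L_{a^{per}}:\dot W^{2,s}\to L^s$ is an isomorphism for $1<s<+\infty$. The singular integral
operator $S=D^2L_{a^{per}}^{-1}$ is the same for all $s$, that is, its two definitions agree on $L^s\cap L^t$.
\item[(N2)] \emph{The Dirichlet problem} \cite[Theorem 9.15 and Lemma 9.17]{GT}. For any ball $\Omega$, the
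operator $L_e$ is an isomorphism from $W^{2,q}(\Omega)\cap W^{1,q}_0(\Omega)$ onto $L^q(\Omega)$.
\item[(N3)] \emph{Regularity and maximum principle} \cite[Lemma 9.16 and Theorem 9.1]{GT}. If
$u\in W^{2,q}_{loc}(\RR^d)$ and $L_eu=0$, then $u\in W^{2,s}_{loc}(\RR^d)$ for all $s<+\infty$, and
$\sup_\Omega|u|=\sup_{\partial\Omega}|u|$ for every ball $\Omega$.
\end{description}

Theorem B of \cite{AL91} is formulated for operators $-\div(\mathcal A\nabla\cdot)$ whose periodic coefficient
$\mathcal A$ is divergence-free. Multiplication by the periodic invariant measure $m_{per}$, which is positive and
H\"older continuous, puts $L_{a^{per}}$ in that form \cite{AL89,BLP}. Statement (N1) is the version obtained after
this classical reduction, and it is also the starting point of \cite{BLL18}.

\subsection{Proof of Proposition~\ref{prop:nondiv}}

We have to show that $L_a:\dot W^{2,q}\to L^q$ is an isomorphism. Let $E=\{q,d,5/4\}$. The only relevant property
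of $5/4$ is that it lies strictly between $1$ and $d/2$ when $d\geq3$. Take the splitting \eqref{eq:split} with
$\delta\|S\|_{L^s\to L^s}\leq1/2$ for all $s\in E$, and note that $L_a=L_b-c:D^2$.

\medskip

\noindent{\bf Step 1: $L_b$ is invertible.} We have $L_b=(I-Q)L_{a^{per}}$, where $Qf=(b-a^{per}):Sf$. For
$s\in E$, the norm of $Q$ on $L^s$ is at most $1/2$. Hence $L_b:\dot W^{2,s}\to L^s$ is an isomorphism, and
$D^2L_b^{-1}=S\sum_{n\geq0}Q^n$. This expression does not depend on $s$. Consequently, for $s\in E$,
\begin{equation}
\label{eq:transfer}
u\in\dot W^{2,q}\ \text{ and }\ L_bu\in L^s\quad\Longrightarrow\quad D^2u\in L^s.
\end{equation}

\noindent{\bf Step 2: uniqueness.} Let $u\in\dot W^{2,q}$ satisfy $L_au=0$. The function $L_bu=c:D^2u$ has compact
support, so by (N3) it belongs to $L^s$ for every finite $s$. By \eqref{eq:transfer},
\[
D^2u\in L^{5/4}\cap L^d.
\]
We conclude with the same two tools as \cite{BLL18}, the maximum principle and, in the plane, the determinant of
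the Hessian. With this integrability they apply at once.

Let $d\geq3$. By the Sobolev inequality, we may subtract an affine function so that $u\in L^t$, where
$1/t=4/5-2/d>0$. The Sobolev embedding in unit balls then gives
\[
\|u\|_{L^\infty(B_1(x))}\leq C\left(\|u\|_{L^t(B_1(x))}+\|D^2u\|_{L^d(B_1(x))}\right)\longrightarrow0
\quad\text{as }|x|\to+\infty,
\]
and $u=0$ by the maximum principle.

Let $d=2$. The identity $\int_{\RR^2}\det D^2\varphi=0$ holds for $\varphi\in C_c^\infty$ by integration by parts,
hence for $u\in\dot W^{2,2}$ by density. In an orthonormal basis that diagonalizes $D^2u(x)$, the equation reads
$\alpha_1\lambda_1+\alpha_2\lambda_2=0$, where $\lambda_1,\lambda_2$ are the eigenvalues of $D^2u(x)$ and
$\alpha_1,\alpha_2>0$. So $\det D^2u<0$ at almost every point where $D^2u\neq0$. It follows that $D^2u=0$.

\medskip

\noindent{\bf Step 3: existence and estimate.} Let $\Omega=B_{2R}$, and let $\eta\in C_c^\infty(\Omega)$ be equal
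to $1$ on $B_R$. Given $g\in L^q$, use Step 1 and (N2) to define successively $v\in\dot W^{2,q}$ and
$w\in W^{2,q}(\Omega)\cap W_0^{1,q}(\Omega)$ by
\[
L_bv=g\quad\text{in }\RR^d,\qquad L_aw=c:D^2v\quad\text{in }\Omega.
\]
The map $Pg=v+\eta w$ is linear and bounded from $L^q$ to $\dot W^{2,q}$. Since $L_av=g-c:D^2v$ and $\eta c=c$, we
have
\begin{equation}
\label{eq:parametrix}
L_aPg=g-Kg,\qquad\text{where}\quad Kg=2\,a\nabla\eta\cdot\nabla w+(a:D^2\eta)\,w.
\end{equation}
The operator $K$ is compact on $L^q$, because $W^{2,q}(\Omega)$ is compactly embedded in $W^{1,q}(\Omega)$.

We claim that $I-K$ is injective. If $g=Kg$, then $v+\eta w$ is affine by \eqref{eq:parametrix} and Step 2. In
particular $D^2(v+w)=0$ in $B_R$, and therefore
\[
L_bw=L_aw+c:D^2w=c:D^2(v+w)=0\quad\text{in }\Omega.
\]
By (N2) for the coefficient $b$, we get $w=0$, and so $g=Kg=0$.

By the Fredholm alternative, $I-K$ has a bounded inverse on $L^q$. The function $u=P(I-K)^{-1}f$ solves
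\eqref{eq:nondiv} and satisfies \eqref{eq:est-nondiv}.\hfill$\diamondsuit$

\section{Consequences for homogenization}
\label{sec:hom}

For completeness, we explain how the corrector and the invariant measure follow from the two propositions. These
deductions are essentially those of \cite[Section 4]{BLL18}.

\subsection{Divergence form}

Let $w_{p,per}$ be the periodic solution of $-\div\left(a^{per}(p+\nabla w_{p,per})\right)=0$. Its gradient is
bounded and H\"older continuous by Schauder theory \cite[Section 8.11]{GT}.

\begin{corollary}
Assume \eqref{eq:hyp} and \eqref{eq:hypBLL}, and let $p\in\RR^d$. Equation \eqref{eq:corrector} has a solution
$w_p=w_{p,per}+\tilde w_p$ such that $w_p(x)=o(|x|)$ at infinity and $\nabla\tilde w_p\in L^q\cap L^\infty$ for
every $1<q<+\infty$ with $q\geq r$. For any such $q$, the condition $\nabla\tilde w_p\in L^q$ determines the
solution up to a constant.
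\end{corollary}

\noindent{\bf Proof.} The equation for $\tilde w_p$ is \eqref{eq:div} with $f=\tilde a\,(p+\nabla w_{p,per})$. This
field is uniformly H\"older continuous and belongs to $L^r\cap L^\infty$, so Proposition~\ref{prop:div} gives
existence and uniqueness for each admissible $q$. The solution does not depend on $q$, since its gradient is the
limit in $L^q$ of $T_a(\mathbf 1_{B_n}f)$ as $n\to+\infty$.

Taking $q>d$, Morrey's inequality gives $|\tilde w_p(x)-\tilde w_p(y)|\leq C|x-y|^{1-d/q}$. This proves the strict
sublinearity. It also bounds the oscillation of $\tilde w_p$ on unit balls, and the interior Schauder estimate
\cite[Section 8.11]{GT} then gives $\nabla\tilde w_p\in L^\infty$.\hfill$\diamondsuit$

\subsection{Non-divergence form}

Here the relevant equation is the adjoint one.

\begin{corollary}
Assume \eqref{eq:hyp} and let $1<q<+\infty$. For each matrix field $F\in L^q$, there is a unique $u\in L^q$ such
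that $-\partial_{ij}(a_{ij}u)=\partial_{ij}F_{ij}$ in the sense of distributions. It satisfies
$\|u\|_q\leq C_{q'}\|F\|_q$, with the constant of Proposition~\ref{prop:nondiv}.
\end{corollary}

\noindent{\bf Proof.} By density, the equation means that $\int u\,L_a\varphi=\int F:D^2\varphi$ for all
$\varphi\in\dot W^{2,q'}$. By Proposition~\ref{prop:nondiv}, this says exactly that $u$ represents the bounded
linear form $g\mapsto\int F:D^2L_a^{-1}g$ on $L^{q'}$.\hfill$\diamondsuit$

\medskip

Under \eqref{eq:hypBLL}, take $F=m_{per}\,\tilde a$ and $q\geq r$, $q>1$, and call the solution $\tilde m$. Then
$m=m_{per}+\tilde m$ satisfies $\partial_{ij}(a_{ij}m)=0$ and is the invariant measure of the perturbed operator.
Its positivity and its use in homogenization are separate from the estimates proved here, and we refer to
\cite[Section 4.2]{BLL18} for them.

\end{document}
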